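# Multiplicity and log canonical threshold are contact invariants: a proof without Floer theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** McLean proved that the embedded contact link of an isolated hypersurface singularity determines its multiplicity and its log canonical threshold. We give a short proof. We plant one singularity at the centre of the other, and compare their spaces of jets using a Beltrami equation and a fixed point lemma of Borsuk–Ulam type.

## 1. Introduction

Let $N\ge 2$. Let $B\subset\mathbb C^N$ be the open unit ball and $S$ its boundary. The standard contact structure on $S$ is the field of Hermitian orthogonal complements $\xi_x=x^\perp$.

Throughout, $f$ and $g$ are polynomials on $\mathbb C^N$ that vanish at $0$ and have no critical point in a punctured neighbourhood of $0$. Call $r>0$ *small* for $f$ if

$$df_z|_{\xi_x}\neq0\quad\text{whenever } f(z)=0,\quad 0<|z|\le r,\quad x=z/|z|.$$

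This says that $f^{-1}(0)$ is smooth and transverse to the spheres of radius at most $r$. The *link* of $f$ is $L_f=\{x\in S: f(rx)=0\}$ for a small $r$. The links of $f$ and $g$ are *embedded contactomorphic* if some contactomorphism of $S$ takes $L_f$ to $L_g$.

**Theorem A** (McLean [Mc, Theorem 1.1]). *If $f$ and $g$ have embedded contactomorphic links, then they have the same multiplicity and the same log canonical threshold at $0$.*

### Previous work

McLean's proof has three large parts:

- a symplectic model of the monodromy, built from a log resolution;
- a spectral sequence converging to the Floer cohomology of the iterates of the monodromy;
- a proof, through $S^1$-equivariant symplectic cohomology, that these groups depend only on the embedded contact link.

Fernández de Bobadilla and Pełka [FP] gave a different construction of the model, extended the spectral sequence, and proved that $\mu$-constant families are equimultiple. Auyeung [Au] gave another approach to that result. Both works use Floer theory. I know of no earlier proof of Theorem A that avoids it. Two recent preprints [O] announce that the embedded topological type alone does not determine the multiplicity.

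### What is new

This paper gives a new proof of Theorem A, in all dimensions and with no extra hypothesis. It uses no Floer groups, open books, Conley–Zehnder indices, Gromov compactness or transversality theory for moduli spaces. No result of [Mc] is used. In particular, McLean's spectral sequence is bypassed, not reproved.

For $m\ge1$ put

$$J_m=\{\gamma(t)=\gamma_1t+\dots+\gamma_mt^m:\gamma_j\in\mathbb C^N\},$$

$$Z_m(f)=\{\gamma\in J_m: f(\gamma(t))\equiv0 \bmod t^{m+1}\}.$$

Thus $Z_m(f)$ is the fibre over $0$ of the $m$-th jet scheme of $\{f=0\}$. We prove the following statement directly.

**Theorem B.** *If $f$ and $g$ have embedded contactomorphic links, then $\dim Z_m(f)=\dim Z_m(g)$ for all $m\geq 1$.*

*Theorem B implies Theorem A.* If $m<\operatorname{mult}_0f$, then $Z_m(f)=J_m$. Otherwise a generic line $t\mapsto tv$ does not belong to $Z_m(f)$. So the multiplicity is the least $m$ with $\dim Z_m(f)<Nm$. The threshold is given by Mustaţă's formula [Mu, Corollary 3.6]:

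$$\operatorname{lct}_0(f)=N-\sup_{m}\frac{\dim Z_m(f)}{m+1}.\qquad\square$$

This formula is purely algebraic and is not used again. The proof of Theorem B uses only textbook results.

### Plan and credit

In §2 we build a function $G$ that equals a rescaling of $g$ near $0$ and equals $f$ outside a ball of radius $\varepsilon$. Away from $0$, its zero set is a symplectic hypersurface, uniformly in $\varepsilon$. In §3 and §4 we show that any sufficiently large family of polynomial discs has a member that can be corrected to a pseudoholomorphic disc on which $G$ vanishes to order greater than $m$. As $\varepsilon\to0$ the correction disappears, and the argument principle puts the limiting polynomial in $Z_m(f)$.

Several ideas are borrowed. Pseudoholomorphic curves are Gromov's [Gr], and we construct them by the elementary method of Sukhov and Tumanov [ST]. The inequality $|\bar\partial G|<|\partial G|$ is Donaldson's criterion for a zero set to be symplectic [D]. Section 3 is a cohomological index argument in the style of Fadell and Rabinowitz [FR]. The $\mathbb C^*$-action on jets is used in [Mu] to prove semicontinuity. A link between jets and Floer theory was suggested by Seidel and made into a precise conjecture in [BFLN].

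## 2. Planting $g$ inside $f$

Assume from now on that a contactomorphism $\Phi$ of $S$ takes $L_f$ to $L_g$. We may assume that $\Phi$ preserves the coorientation. If it does not, compose it with complex conjugation and conjugate the coefficients of $g$. This does not change $\dim Z_m(g)$.

We begin with a standard fact, a case of the contact disc theorem (see [Ge, §2.6]). We include the proof.

**Lemma 1.** *There is a contact isotopy $\psi_\tau$ of $S$ with $\psi_0=\mathrm{id}$ and $\psi_1(L_f)=L_g$.*

*Proof.* Pick $x_0\in S\setminus L_f$. The group $U(N)$ is connected and transitive on $S$, so we may assume $\Phi(x_0)=x_0$. The Cayley transform identifies $S\setminus\{x_0\}$ with the Heisenberg group $\{(x,y)\in\mathbb R^{2N-2}\times\mathbb R\}$. Its contact form is $\alpha=dy+\frac12\omega(x,dx)$, where $\omega$ is the standard symplectic form. After a Heisenberg translation, $\Phi=(X,Y)$ fixes the origin.

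Since $d\Phi_0$ preserves $\ker dy$, we have $\partial_xY(0)=0$. Hence the family of contactomorphisms

$$\Phi_\tau(x,y)=\big(\tau^{-1}X(\tau x,\tau^2y),\ \tau^{-2}Y(\tau x,\tau^2y)\big)$$

extends smoothly to $\tau=0$. The limit has the form $\Phi_0(x,y)=(Cx,\,by+Q(x))$ with $C$ linear and $Q$ quadratic, and it satisfies $\Phi_0^*\alpha=b\alpha$ with $b>0$. This forces $C^*\omega=b\omega$ and $Q=0$.

Such linear maps form a connected group. So $\Phi$ is contact isotopic to the identity on $S\setminus\{x_0\}$. Cut off the contact Hamiltonian of this isotopy outside a neighbourhood of the compact set swept out by $L_f$. $\square$

Let $\ell$ be a real-linear map from a Hermitian vector space to $\mathbb C$. Write $\ell=\ell'+\ell''$ with $\ell'$ complex linear and $\ell''$ antilinear. For any unitary basis $(e_j)$,

$$q(\ell):=|\ell'|^2-|\ell''|^2=\sum_j\det\nolimits_{\mathbb R}\big(\ell|_{\mathbb Ce_j}\big).\tag{1}$$

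This is the Poisson bracket of $\operatorname{Re}\ell$ and $\operatorname{Im}\ell$. Its sign is therefore unchanged if we precompose $\ell$ with an isomorphism that multiplies the symplectic form by a positive constant. Also $q(M\ell)=\det(M)\,q(\ell)$ for every real-linear $M:\mathbb C\to\mathbb C$.

Call a smooth function $h:S\to\mathbb C$ *positive* if $q(dh|_{\xi_x})>0$ at every zero $x$ of $h$. Positive functions vanish transversally. Positivity is preserved by pulling back under coorientation-preserving contactomorphisms. The function $f_r(x)=f(rx)$ is positive for every small $r$.

**Lemma 2.** *For any radii $r$ and $r'$ that are small for $f$ and $g$ respectively, $g_{r'}$ and $f_r$ are joined by a smooth path of positive functions.*

*Proof.* Varying the radius gives such paths, so we may use the radii that define $L_f$ and $L_g$. The path $g_{r'}\circ\psi_\tau$ joins $g_{r'}$ to a positive function $h$ with zero set $L_f$. It remains to join $h$ to $f_r$.

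Locally on $S$ we can write $f_r=Mh$ with $M$ smooth and $GL_2^+(\mathbb R)$-valued. Off $L_f$, take multiplication by $f_r/h$. Near a point of $L_f$, Hadamard's lemma gives a smooth matrix $M$ with $f_r=Mh$. On $L_f$ we have $df_r=M\,dh$, which determines $M$ there and gives $\det M>0$ by positivity.

Patch these local choices by a partition of unity. On $L_f$ they all agree. At a point $x\notin L_f$, the determinant is an affine function on the affine space $\{M:Mh(x)=f_r(x)\}$, so it stays positive under convex combinations. We obtain $M:S\to GL_2^+(\mathbb R)$ with $f_r=Mh$.

Since $S$ is simply connected and $GL_2^+(\mathbb R)\simeq S^1$, there is a smooth homotopy $M_\tau$ from the identity matrix to $M$. Then $M_\tau h$ is the required path. $\square$

The next lemma is Whitney's condition (b) at the origin.

**Lemma 3.** *At every zero $z\ne0$ of $f$ close enough to $0$, with $x=z/|z|$,*

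$$2\,|df_z(x)|<\big|df_z|_{\xi_x}\big|.\tag{2}$$

*Proof.* Since $|df_z|^2=|df_z(x)|^2+|df_z|_{\xi_x}|^2>0$, it suffices to show $|df_z(x)|\le\frac13|df_z|$. Suppose this fails at zeros arbitrarily close to $0$. By the curve selection lemma [Mi, Lemma 3.1], it fails for small $s>0$ along a real analytic arc $z(s)$ in $f^{-1}(0)$ with $z(0)=0$. The unit vectors $z/|z|$ and $z'/|z'|$ have the same limit as $s\downarrow0$, and $df_z(z')=0$. Hence $|df_z(x)|=o(|df_z|)$ along the arc, a contradiction. $\square$

Rescale the variables so that (2) holds for both $f$ and $g$ at all zeros with $0<|z|\le1$. This affects neither the hypothesis nor the conclusion of Theorem B. We write $\partial G$ and $\bar\partial G$ for the complex linear and antilinear parts of $dG$.

**Proposition 4.** *There is a constant $k<1$ with the following property. For every $\varepsilon\in(0,1)$ there are numbers $\delta\in(0,\varepsilon)$ and $\lambda>0$, a smooth function $G:B\to\mathbb C$, and a continuous field $A(z)$, $z\in\mathbb C^N$, of antilinear endomorphisms of $\mathbb C^N$, such that:*

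*(i) $G(z)=g(\lambda z)$ for $|z|\le\delta$, and $G(z)=f(z)$ for $|z|\ge\varepsilon$;*

*(ii) $\|A(z)\|\le k$ for all $z$, and $A(z)=0$ unless $\delta\le|z|\le\varepsilon$;*

*(iii) $\partial G_z\circ A(z)+\bar\partial G_z=0$ for all $z$ in a neighbourhood of $G^{-1}(0)$.*

*Proof.* By Lemma 2 there is a path $h_\tau$, $0\le\tau\le1$, of positive functions from $g|_S$ to $f|_S$. Make it constant near its ends. Let $R$ be a large constant, to be chosen independently of $\varepsilon$.

Choose a smooth function $\sigma:(-\infty,0]\to(-\infty,0]$ with $|\sigma'|\le1$ such that:

- $\sigma(s)=s$ for $s\ge\log\varepsilon$;
- $\sigma=0$ near some interval $[s_0,s_0+R]$ lying to the left of $\log\varepsilon$;
- $\sigma(s)=s+\log\lambda$ for $s\le\log\delta$, for some $\lambda>0$ and some $0<\delta<e^{s_0}$.

Read from right to left, $\sigma$ descends, climbs back to $0$, waits, and descends again. For $x\in S$ set

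$$G(e^sx)=\begin{cases}g(e^{\sigma(s)}x),&s\le s_0,\\ h_{(s-s_0)/R}(x),&s_0\le s\le s_0+R,\\ f(e^{\sigma(s)}x),&s_0+R\le s<0,\end{cases}$$

and put $G(0)=0$. Then $G$ is smooth and satisfies (i). We estimate $dG$ at a zero $z=e^sx$, using the splitting $\mathbb C^N=\xi_x\oplus\mathbb Cx$.

*The middle region.* Put $\tau=(s-s_0)/R$. The map $\ell=|z|\,dG_z$ equals $dh_\tau$ on $T_xS$, and $\ell(x)=R^{-1}\partial_\tau h_\tau(x)$. By (1),

$$q(\ell)=q(dh_\tau|_{\xi_x})+O(1/R).$$

The set $\{(\tau,x):h_\tau(x)=0\}$ is compact, so we can fix $R$ with $q(\ell)>0$ on it. Then $|\bar\partial G|/|\partial G|\le k_0<1$ at these zeros, and $k_0$ does not depend on $\varepsilon$.

*The other two regions.* Let $F$ be $f$ or $g$ as appropriate, and put $w=e^{\sigma(s)}x$. Up to a positive factor, $dG_z$ is the map $\ell$ that equals $dF_w$ on $\xi_x$ and satisfies

$$\ell(\zeta x)=\Big(\frac{\sigma'+1}2\,\zeta+\frac{\sigma'-1}2\,\bar\zeta\Big)\,dF_w(x),\qquad\zeta\in\mathbb C.$$

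By (2) and $|\sigma'|\le1$,

$$|\ell''|\le|dF_w(x)|<\tfrac12\big|dF_w|_{\xi_x}\big|\le\tfrac12|\ell'|.$$

*Construction of $A$.* Fix $k$ with $\max(k_0,\frac12)<k<1$. We have shown that the open set $U=\{z\in B:|\bar\partial G_z|<k|\partial G_z|\}$ contains $G^{-1}(0)\setminus\{0\}$. For $z\in U$ let $\nu(z)$ be the shortest vector with $\partial G_z(\nu(z))=1$. It depends continuously on $z$ and has length $1/|\partial G_z|$.

Choose a continuous $\chi:\mathbb C^N\to[0,1]$ with compact support in $U$, equal to $1$ near $G^{-1}(0)\cap\{\delta\le|z|\le\varepsilon\}$. Put

$$A(z)v=-\chi(z)\,\bar\partial G_z(v)\,\nu(z)$$

on $U$, and $A=0$ elsewhere. Then $\|A\|\le k$, and the identity in (iii) holds wherever $\chi=1$. Outside the shell $\delta\le|z|\le\varepsilon$, both $\bar\partial G$ and $A$ vanish. This proves (ii) and (iii). $\square$

## 3. A fixed point lemma

Fix $m$ and write $J=J_m$. Let $\Delta_\rho\subset\mathbb C$ be the open disc of radius $\rho$, let $\Delta=\Delta_1$, and let $\mathcal H=L^2(\Delta,\mathbb C^N)$.

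The circle acts on $\mathcal H$ and on $J$ by rotating the variable: $v(t)\mapsto v(\zeta t)$. On $J$ this extends to an action of $\mathbb C^*$ with positive weights, which preserves $Z_m(f)$ and $Z_m(g)$. On a unit sphere $\Sigma\subset\mathbb C^{c+1}$ the circle acts by scalar multiplication.

The next lemma combines the theorems of Schauder and Bézout.

**Lemma 5.** *Let $Z\subset J$ be a $\mathbb C^*$-invariant closed algebraic set of codimension $c<\dim J$, and let $\Sigma$ be the unit sphere in $\mathbb C^{c+1}$. Let*

$$\Psi:\Sigma\times\mathcal H\to\mathcal H,\qquad j:\mathcal H\to J$$

*be continuous $S^1$-equivariant maps, and suppose $\Psi$ has relatively compact image. Then there is a pair $(a,v)$ with $\Psi(a,v)=v$ and $j(v)\in Z$.*

*Proof.* Cohomology has rational coefficients. Write $H^*_{S^1}(\mathrm{pt})=\mathbb Q[e]$, and also write $e$ for its pullback to any $S^1$-space.

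*Step 1: $e^c=0$ in $H^*_{S^1}(J\setminus Z)$.* The weighted projective space $\mathbb P=(J\setminus0)/\mathbb C^*$ is a projective variety and a rational homology manifold. Stabilizers are finite, so the equivariant cohomology of a $\mathbb C^*$-invariant open subset of $J\setminus 0$ is the cohomology of its image in $\mathbb P$. In particular $H^{2c}(\mathbb P)=\mathbb Qe^c$, by the Gysin sequence.

The subvariety $\mathbb PZ=(Z\setminus0)/\mathbb C^*$ has positive degree with respect to an ample class, so its fundamental class is nonzero. Its Poincaré dual is therefore a nonzero multiple of $e^c$. This dual class restricts to zero on $\mathbb P\setminus\mathbb PZ$, which proves the claim.

*Step 2: finite dimensions.* Let $E_d\subset\mathcal H$ be the invariant subspace of polynomials in $t,\bar t$ of degree at most $d$. Let $Q_d$ be the orthogonal projection onto $E_d$; it is equivariant. We find $(a_d,v_d)\in\Sigma\times E_d$ with

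$$v_d=Q_d\Psi(a_d,v_d),\qquad j(v_d)\in Z.\tag{3}$$

The space $\mathcal E=(\Sigma\times E_d)/S^1$ is a complex vector bundle over $\mathbb{CP}^c$. Let $\theta$ be its Thom class. Since $\Psi$ is bounded, the map

$$F:\mathcal E\to\mathcal E,\qquad F[a,v]=[a,\ v-Q_d\Psi(a,v)]$$

is properly homotopic to the identity. Let $K$ be the preimage of the zero section under $F$. It is compact, and $F^*\theta\in H^*(\mathcal E,\mathcal E\setminus K)$. We have

$$\int_{\mathcal E}F^*\theta\smile e^c=\int_{\mathcal E}\theta\smile e^c=\int_{\mathbb{CP}^c}e^c=\pm1.$$

By excision, $e^c$ is therefore nonzero on every open neighbourhood of $K$. On the other hand, by Step 1 and the equivariance of $j$, it vanishes on the open set $\{[a,v]:j(v)\notin Z\}$. So this set does not contain $K$, which gives (3).

*Step 3: the limit.* Pass to a subsequence with $a_d\to a$ and $\Psi(a_d,v_d)\to v$. The projections $Q_d$ have norm one and converge strongly to the identity, so $v_d\to v$. By continuity, $\Psi(a,v)=v$ and $j(v)\in Z$. $\square$

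## 4. Proof of Theorem B

We need the classical properties of the normalized Cauchy transform

$$T\varphi(t)=\frac1\pi\int_\Delta\varphi(w)\Big(\frac1{t-w}+\frac1w\Big)\,d^2w$$

on $\mathbb C^N$-valued functions; see [Ah, Chapter V] and [V, Chapter I].

- For $2<p<\infty$, the operator $T:L^p(\Delta)\to W^{1,p}(\Delta)$ is bounded, $T\varphi(0)=0$, and $(T\varphi)_{\bar t}=\varphi$.
- The Beurling transform $\Pi\varphi=(T\varphi)_t$ is bounded on $L^p(\Delta)$ and has norm at most $1$ on $L^2(\Delta)$. By interpolation, $\limsup_{p\downarrow2}\|\Pi\|_p\le1$.

Recall also that $W^{1,p}(\Delta)$ embeds compactly in $C(\overline\Delta)$ for $p>2$. With $k$ as in Proposition 4, fix $p>2$ such that

$$\kappa:=k\,\|\Pi\|_p<1.$$

Let $c$ be the codimension of $Z_m(g)$ in $J$. By symmetry it suffices to prove $\operatorname{codim}Z_m(f)\le c$. We may assume $c<Nm$.

For $a=(a_{il})\in\mathbb C^{Nm}$ define $P_a\in J$ by

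$$P_a(t)=\Big(\sum_{l=1}^m(a_{il}\,t)^l\Big)_{i=1,\dots,N}.$$

The map $a\mapsto P_a$ is finite and surjective, and $P_{\zeta a}(t)=P_a(\zeta t)$. So $\{a:P_a\in Z_m(f)\}$ is an algebraic cone with the same codimension as $Z_m(f)$. A cone of codimension greater than $c$ meets a generic linear subspace of dimension $c+1$ only at $0$. It therefore suffices to prove the following.

**Claim.** *Let $\Sigma$ be the unit sphere of any $(c+1)$-dimensional complex subspace of $\mathbb C^{Nm}$. Then $P_a\in Z_m(f)$ for some $a\in\Sigma$.*

In Steps 1 and 2 we fix $\varepsilon$ and take $\delta,\lambda,G,A$ from Proposition 4.

### Step 1: a linear equation

For $a\in\Sigma$ and $v\in\mathcal H$, consider the equation

$$\varphi=A(v)\,(P_a'+\Pi\varphi).$$

The right side is a contraction of $L^p$ with constant $\kappa$. So there is a unique solution, and

$$\|\varphi\|_p\le C:=(1-\kappa)^{-1}\max_{a\in\Sigma}\|P_a'\|_p.\tag{4}$$

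The constant $C$ does not depend on $\varepsilon$. Put $\Psi(a,v)=P_a+T\varphi$. This is the unique $u\in W^{1,p}$ with

$$u=P_a+T(u_{\bar t}),\qquad u_{\bar t}=A(v)\,u_t.\tag{5}$$

We check that $\Psi$ satisfies the hypotheses of Lemma 5.

*Compactness.* By (4), the image of $\Psi$ is bounded in $W^{1,p}$. Hence it is relatively compact in $C(\overline\Delta)$, and so in $\mathcal H$.

*Continuity.* Suppose $(a_n,v_n)\to(a,v)$. The corresponding solutions satisfy

$$(1-\kappa)\|\varphi_n-\varphi\|_p\le\big\|(A(v_n)-A(v))(P_a'+\Pi\varphi)\big\|_p+\|P_{a_n}'-P_a'\|_p.$$

The functions $A(v_n)$ are uniformly bounded and converge to $A(v)$ in measure. So the right side tends to $0$ by dominated convergence.

*Equivariance.* Let $|\zeta|=1$ and $\tilde u(t)=u(\zeta t)$. Then $\tilde u_t(t)=\zeta u_t(\zeta t)$ and $\tilde u_{\bar t}(t)=\bar\zeta u_{\bar t}(\zeta t)$. It follows that $\tilde u$ solves (5) for the data $\zeta a$ and $v(\zeta t)$. For the first equation, change variables in $T$. For the second, use that $A$ is antilinear.

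### Step 2: a disc with high contact

The maps $\Psi(a,v)$ are equicontinuous and vanish at $0$. So there is $\rho\in(0,1)$ such that all of them send $\Delta_\rho$ into $\{|z|<\delta\}$.

Let $j(v)$ be the orthogonal projection of $\lambda v|_{\Delta_\rho}$ onto the subspace $J\subset L^2(\Delta_\rho,\mathbb C^N)$. The map $j:\mathcal H\to J$ is continuous and equivariant. Lemma 5 gives $a\in\Sigma$ and $u=\Psi(a,u)$ with $j(u)\in Z_m(g)$. Thus

$$u=P_a+T(u_{\bar t}),\qquad u_{\bar t}=A(u)\,u_t,\qquad u(0)=0.\tag{6}$$

The continuous function $G\circ u$, defined on $u^{-1}(B)\cap\Delta$, has two properties.

**(a) It vanishes to order at least $m+1$ at $0$.** On $\Delta_\rho$ we have $A(u)=0$, so $u$ is holomorphic there. Distinct powers of $t$ are orthogonal in $L^2(\Delta_\rho)$, so $j(u)$ is the Taylor polynomial of $\lambda u$ of degree $m$. Since $j(u)\in Z_m(g)$, we get $G(u(t))=g(\lambda u(t))=O(t^{m+1})$.

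**(b) It is holomorphic near each of its zeros.** Near a zero, the chain rule, (6) and Proposition 4(iii) give

$$(G\circ u)_{\bar t}=\partial G(u_{\bar t})+\bar\partial G(u_t)=(\partial G\circ A+\bar\partial G)(u_t)=0$$

in the sense of distributions. Now apply Weyl's lemma.

### Step 3: letting $\varepsilon\to0$

Take $\varepsilon_n\to0$, and let $G_n,a_n,u_n$ be the objects found above. Put $\varphi_n=(u_n)_{\bar t}$. By (4), we may pass to a subsequence such that $a_n\to a\in\Sigma$ and $\varphi_n\rightharpoonup\varphi$ weakly in $L^p$. Since $T:L^p\to C(\overline\Delta)$ is compact,

$$u_n\to u:=P_a+T\varphi\quad\text{uniformly on }\overline\Delta.$$

By (6) and Proposition 4(ii), $\varphi_n$ vanishes where $|u_n|>\varepsilon_n$. So on any compact subset of $\{u\ne0\}$ it vanishes for large $n$. Hence $\varphi=0$ almost everywhere on $\{u\neq0\}$.

The derivatives of a Sobolev function vanish almost everywhere on each of its level sets. So $\varphi=u_{\bar t}=0$ almost everywhere on $\{u=0\}$ as well. Therefore $\varphi=0$, and $u_n\to P_a$ uniformly.

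### Step 4: the argument principle

Suppose $P_a\notin Z_m(f)$. Then $f\circ P_a$ has a zero of some order $d\le m$ at $0$. Choose $r\in(0,1)$ such that $P_a(\overline{\Delta_r})\subset B$ and $f\circ P_a$ has no other zero in $\overline{\Delta_r}$. In particular $P_a\ne0$ on the circle $|t|=r$.

For large $n$ we have $u_n(\overline{\Delta_r})\subset B$, and $|u_n|>\varepsilon_n$ on this circle. There $G_n\circ u_n=f\circ u_n$, which converges uniformly to $f\circ P_a$. So for large $n$ the function $w=G_n\circ u_n$ has no zero on the circle, and its winding number is $d$.

By (b) and the identity theorem, the set of points near which $w$ vanishes identically is open and closed in $\Delta_r$. It is not all of $\Delta_r$, so it is empty. Hence the zeros of $w$ in $\overline{\Delta_r}$ are isolated, and there are finitely many. By (b), each contributes its order of vanishing, a positive integer, to the winding number. By (a), the zero at $0$ contributes at least $m+1$.

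Thus $d\ge m+1$, a contradiction. This proves the Claim, and with it Theorems B and A. $\blacksquare$
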